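# A short proof of the linear programming bound for sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Cohn–Elkies bound on sphere packing density by blurring the sphere centers with a Fejér kernel and applying the Cauchy–Schwarz inequality. The proof is a single chain of inequalities and applies directly to every packing. It requires no Poisson summation, no approximation by periodic packings, and no estimates on the tails of the auxiliary function.

**Contents**

1. Introduction
2. Fourier transforms and the Fejér kernel
3. Principal theorems
4. Comparison with other proofs
5. Conditions for equality

Appendix. Translates of a convex body

References

## 1. Introduction

How much of $\mathbb R^n$ can be filled by equal balls with disjoint interiors? Cohn and Elkies [CE, Theorem 3.1], and independently Gorbachev [G], showed that an upper bound follows from any function $f$ such that $f$ and its Fourier transform satisfy suitable sign conditions. Their theorem is the Euclidean counterpart of Delsarte's linear programming bound for codes [D]. It underlies the solutions of the sphere packing problem in dimensions 8 and 24 [V], [CKMRV].

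Several proofs are known. The one in [CE] reduces to periodic packings and applies Poisson summation, and the one in [C] uses theta series. The decay hypotheses on $f$ were removed in [CK, Section 9]. There are also proofs in the language of invariant point processes [W], [CCV]. The simplest earlier proof we know is that of Cohn and Zhao [CZ, Theorem 3.3], who apply positive definiteness to the difference between a finite piece of the packing and a multiple of Lebesgue measure on a ball.

Delsarte's argument writes a sum over pairs of points in terms of frequencies and discards every frequency except zero. In $\mathbb R^n$ that would discard everything, since a point has measure zero. In this paper we keep a small neighborhood of zero instead. Doing so amounts to blurring the centers. What remains is the fact that a function with integral $N$ over a region of volume $V$ has squared $L^2$ norm at least $N^2/V$.

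We first fix our conventions about density. Let $B(p,r)$ be the ball of radius $r$ about $p$, and let $V(r)$ be its volume. Let $\mathcal P$ be a packing of balls of radius $1/2$, and let $X$ be its set of centers, so that distinct points of $X$ are at least 1 apart. We use the upper density from [CE, Appendix A], which is defined for every packing, together with the corresponding number of centers per unit volume:
$$
\Delta=\limsup_{r\to\infty}\,\sup_p\frac{\operatorname{vol}(\mathcal P\cap B(p,r))}{V(r)},
\qquad
\rho=\limsup_{r\to\infty}\,\sup_p\frac{|X\cap B(p,r)|}{V(r)}.
$$
The *center density* is $\delta=\Delta/V(1)$. A ball of $\mathcal P$ that meets $B(p,r)$ has its center in $B(p,r+1/2)$, and $V(r+1/2)/V(r)\to1$. Hence $\Delta\le V(1/2)\rho$, or
$$
\delta\le \rho/2^n. \tag{1.1}
$$

## 2. Fourier transforms and the Fejér kernel

For an integrable function $f$ on $\mathbb R^n$, set
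$$
\widehat f(t)=\int f(x)e^{2\pi i\langle x,t\rangle}\,dx.
$$
Integrals with no indicated domain are over $\mathbb R^n$. The function $\widehat f$ is continuous. We use two textbook theorems [SW, Chapter I].

- *Fourier inversion.* If $f$ is continuous and both $f$ and $\widehat f$ are integrable, then $f(x)=\int\widehat f(t)e^{-2\pi i\langle x,t\rangle}\,dt$ for every $x$.
- *Plancherel's theorem.* If $G$ is bounded and integrable, then $\int|\widehat G|^2=\int|G|^2$.

On the real line, $(\sin \pi x/\pi x)^2$ has Fourier transform $\max(1-|t|,0)$. For $\varepsilon>0$, rescaling and taking products gives the *Fejér kernel* and its transform:
$$
K(x)=\prod_{j=1}^n\varepsilon\left(\frac{\sin\pi\varepsilon x_j}{\pi\varepsilon x_j}\right)^2,
\qquad
\widehat K(t)=\prod_{j=1}^n\max\left(1-\frac{|t_j|}{\varepsilon},\,0\right).
$$
Thus $K$ is bounded and nonnegative with $\int K=1$, while $\widehat K$ takes values in $[0,1]$ and vanishes outside the cube $[-\varepsilon,\varepsilon]^n$.

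## 3. Principal theorems

The devices in our proof are classical. Spreading mass around the centers of a packing is due to Blichfeldt [B], and taking the mean square of a sum of translates appears in Siegel's proof of Minkowski's theorem [S]. Using a Fejér kernel to bound an exponential sum from below at low frequencies is the idea of the Cassels–Montgomery lemma [M]. Our contribution is the way they combine to prove the following theorem.

**Theorem 3.1** (Cohn–Elkies). *Let $f:\mathbb R^n\to\mathbb R$ be continuous and not identically zero, with $f$ and $\widehat f$ integrable. Assume that*

1. *$f(x)\le0$ whenever $|x|\ge1$, and*
2. *$\widehat f(t)\ge0$ for every $t$.*

*Then every sphere packing in $\mathbb R^n$ has center density*
$$
\delta\le\frac{f(0)}{2^n\widehat f(0)}.
$$

The admissible functions of [CE] are continuous and integrable with integrable transforms, so they are all covered. Inversion shows that $f(0)=\int\widehat f>0$. When $\widehat f(0)=0$, the bound is read as $+\infty$ and there is nothing to prove.

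*Proof.* Fix $c$ with $0<c<\widehat f(0)$. Choose $\varepsilon$ so that $\widehat f\ge c$ on $[-\varepsilon,\varepsilon]^n$, and let $K$ be the corresponding Fejér kernel. By (2), we have $\widehat f\ge c\,\widehat K^2$ everywhere. Fix also $R>0$, and put $m=\int_{B(0,R)}K>0$.

Let $Y=X\cap B(p,r)$ and $N=|Y|$, and define
$$
S(t)=\sum_{x\in Y}e^{2\pi i\langle x,t\rangle},
\qquad
G(z)=\sum_{x\in Y}K(z-x),
$$
so that $\widehat G=\widehat KS$. The ball $B(p,r+R)$ contains $B(x,R)$ for each $x\in Y$, so the integral of $G$ over it is at least $Nm$. Therefore
$$
Nf(0)\ \ge\ \sum_{x,y\in Y}f(x-y)\ =\ \int\widehat f\,|S|^2\ \ge\ c\int|\widehat KS|^2\ =\ c\int G^2\ \ge\ \frac{c\,(Nm)^2}{V(r+R)}. \tag{3.1}
$$
The five steps are, in order, condition (1), Fourier inversion, the choice of $K$, Plancherel's theorem, and the Cauchy–Schwarz inequality on $B(p,r+R)$.

Thus $N\le f(0)V(r+R)/(cm^2)$ for all $p$ and $r$. Since $V(r+R)/V(r)\to1$ as $r\to\infty$, we get $\rho\le f(0)/(cm^2)$. Let $R\to\infty$, so that $m\to1$, and then let $c\to\widehat f(0)$. This gives $\rho\le f(0)/\widehat f(0)$, and (1.1) completes the proof. ∎

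The second form of the bound, [CE, Theorem 3.2], follows by a change of scale.

**Theorem 3.2.** *Let $f:\mathbb R^n\to\mathbb R$ be continuous, with $f$ and $\widehat f$ integrable, and let $\ell>0$. If $f(0)=\widehat f(0)>0$, $\widehat f\ge0$, and $f(x)\le0$ whenever $|x|\ge\ell$, then every sphere packing in $\mathbb R^n$ has $\delta\le(\ell/2)^n$.*

*Proof.* Apply Theorem 3.1 to $x\mapsto f(\ell x)$, whose transform is $\ell^{-n}\widehat f(t/\ell)$. ∎

In both theorems the integrability of $\widehat f$ is automatic, because a continuous integrable function with nonnegative transform has integrable transform [SW, Chapter I, Corollary 1.26]. The proof therefore also covers the continuous, integrable, positive definite functions allowed in [CK] and [CZ].

## 4. Comparison with other proofs

The first inequality in (3.1) is the usual opening step in a linear programming bound. The work lies in bounding the sum over pairs from below.

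Cohn and Elkies do this by making the spectrum discrete. That takes two preliminary results: periodic packings approach the optimal density, and Poisson summation is valid for $f$. We need neither. The point process proofs instead require an invariant random packing and the Fourier transform of its correlation measure.

Cohn and Zhao work with a finite set $Y\subset B(0,r)$ and an enlarged ball, as we do. They take $B'=B(0,r+\sqrt r)$, subtract a suitable multiple of Lebesgue measure on $B'$ from counting measure on $Y$, and expand the resulting quadratic form into three terms. They must then establish the two limits
$$
\frac1{V(r)}\iint_{B'\times B'}f(x-y)\,dx\,dy\to\widehat f(0),
\qquad
\frac1N\sum_{x\in Y}\int_{B'}f(x-y)\,dy\to\widehat f(0),
$$
which enter with opposite signs and partly cancel. This requires controlling the tails of $f$ and the contribution from near the boundary of $B'$.

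In (3.1) there is no signed measure or cross term, and neither of these limits is needed. Every quantity in the chain is nonnegative, so the parts we do not want are dropped without being estimated. From the third step on, $f$ has been replaced by the constant $c$. In exchange we use Plancherel's theorem and one standard Fourier pair.

The last four steps of (3.1) hold for any finite subset $Y$ of $B(p,r)$, separated or not. Such lower bounds are known in statistical mechanics as superstability inequalities. We recall a similar low-frequency splitting, without the sharp constant, from Ruelle's work on that subject [R]. The sharp constant is due to Lewis, Pulè, and de Smedt [LPS]. We have not used their results.

## 5. Conditions for equality

Cohn and Zhao remark that their proof says less than Poisson summation does about when the bound is attained. The chain (3.1) retains the conditions used in Sections 5 and 8 of [CE]. To see them, we put back some of the terms that were dropped.

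Call $X$ *periodic* if it is a finite union of translates of a lattice $\Lambda$. Let $\Lambda^*$ be the set of $u$ such that $\langle x,u\rangle\in\mathbb Z$ for all $x\in\Lambda$.

**Proposition 5.1.** *Let $f$ be as in Theorem 3.1, and suppose $X$ is periodic with $\rho\widehat f(0)=f(0)$. Then $f(x-y)=0$ for all distinct $x,y\in X$. If $X=\Lambda$, then in addition $\widehat f$ vanishes on $\Lambda^*\setminus\{0\}$.*

*Proof.* Take $p=0$ in the proof of Theorem 3.1. By periodicity, $N/V(r)\to\rho>0$.

Fix distinct $x,y\in X$. The number of $\lambda\in\Lambda$ for which both $x+\lambda$ and $y+\lambda$ lie in $Y$ is $(\alpha+o(1))N$ as $r\to\infty$, where $1/\alpha$ is the number of distinct translates of $\Lambda$ in $X$. Keeping these pairs in the first step of (3.1) replaces $f(0)$ by $f(0)+(\alpha+o(1))f(x-y)$. The conclusion becomes
$$
\rho\widehat f(0)\le f(0)+\alpha f(x-y).
$$
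Hence $f(x-y)\ge0$, and condition (1) forces $f(x-y)=0$.

Now let $X=\Lambda$, and suppose $\widehat f(u)>b>0$ for some nonzero $u\in\Lambda^*$. Shrink $\varepsilon$ so that the cube $u+[-\varepsilon,\varepsilon]^n$ is disjoint from $[-\varepsilon,\varepsilon]^n$ and $\widehat f\ge b$ on it. Then for every $t$,
$$
\widehat f(t)\ge c\,\widehat K(t)^2+b\,\widehat K(t-u)^2.
$$
Since $S(t+u)=S(t)$, the functions $\widehat K(t)^2$ and $\widehat K(t-u)^2$ have the same integral against $|S|^2$. So (3.1) holds with $c+b$ in place of $c$. It follows that $\rho(\widehat f(0)+b)\le f(0)$, a contradiction. ∎

## Appendix. Translates of a convex body

The proof that $\rho\le f(0)/\widehat f(0)$ used only two facts about $X$: its bounded subsets are finite, and $f(x-y)\le0$ for distinct $x,y\in X$. It therefore also gives [CE, Theorem B.1].

**Theorem A.1.** *Let $C=-C$ be a convex body in $\mathbb R^n$. Let $f$ be as in Theorem 3.1, with (1) replaced by the condition that $f\le0$ outside $C$. Then every packing by translates of $C$ has upper density at most*
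$$
\frac{\operatorname{vol}(C)\,f(0)}{2^n\widehat f(0)}.
$$

*Proof.* Rescale the packing so that it consists of the bodies $x+C/2$ for $x\in X$. If $x,y\in X$ are distinct, then $x-y$ is not in the interior of $C$, so $f(x-y)\le0$ by continuity. Hence $\rho\le f(0)/\widehat f(0)$.

Choose $a$ with $C/2\subset B(0,a)$. Every body that meets $B(p,r)$ has its center in $B(p,r+a)$, so the upper density is at most $\operatorname{vol}(C/2)\rho$. ∎
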